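\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cco}{\overline{co}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Can}{\mathsf{C}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{\Large\textbf{Revealed Continuous Convex Preference}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Quah and Tang (2026) characterize the weak and strict comparisons that can be extended to a convex preference. That preference may be discontinuous. We characterize the comparisons that can be extended to a \emph{continuous} convex preference, and hence to a continuous quasi-concave utility function. The domain is any locally compact convex set, the weak comparisons are arbitrary, and the strict comparisons form a $\sigma$-compact set. We show that neither topological assumption can be dropped. The same method determines everything the data reveal about weak preference and also treats strict convexity. For finite data, the test takes a quadratic number of checks. We apply the results to consumer demand with arbitrary budget sets and arbitrarily many observations, and to choice under risk.
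\end{abstract}

\section{Introduction}

Economic models seldom assume convexity of preferences without also assuming continuity. The first makes demand convex-valued, the second makes it upper hemicontinuous, and fixed point arguments use both. It is therefore natural to ask when observed behavior is consistent with the two assumptions together.

Quah and Tang (2026), henceforth QT, answer this question for convexity alone. Their data are an \emph{order pair} $p=(R,P)$ of weak and strict comparisons on a convex set $X$. Their main theorem states that $p$ extends to a convex preference if and only if it satisfies a \emph{separating property} (SP) on finite menus. They obtain upper semicontinuity in several applications with finite data, and continuity in some applications with finitely many strict comparisons. They also show that continuity is a real restriction, even with two observations of a consumer. They do not characterize that restriction.

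Our main result, Theorem \ref{thm:main}, does so. Let $X$ be locally compact and let $P$ be a countable union of compact sets; $R$ is unrestricted. These assumptions allow all the domains in QT's applications, and every consumption data set. Then $p$ extends to a continuous convex preference if and only if it satisfies the \emph{continuous separating property} (CSP) on every compact menu.

Like SP, the condition collects the alternatives that must be at least as good as the worst element of a menu. QT generate this set from convexity, transitivity and $R$. We add two rules. The first passes to limits. The second is a \emph{cancellation} rule: alternatives that $P$ disqualifies from being the worst in a menu can be deleted from that menu. Without continuity, cancellation never exposes a new contradiction. With continuity it does, because its conclusions survive passage to the limit. Theorem \ref{thm:main} shows that no further rule is needed. These rules detect every inconsistency, and they derive every weak comparison shared by all continuous convex completions. Theorem \ref{thm:strict} is the corresponding result for strict convexity.

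In two cases we give tests that avoid iterating the rules. When only $N$ alternatives appear on the better side of a nontrivial comparison, Theorem \ref{thm:alg} decides the question in at most $N(N+1)/2$ rounds. When the data are a compact set of strict comparisons and the preference must respect an order such as stochastic dominance, Theorem \ref{thm:ind} gives a condition on closed convex hulls.

Section \ref{sec:app} contains applications. We characterize the consumption data sets, of any size and with any budget sets, that have a continuous, strictly increasing and convex rationalization. With finitely many chosen bundles, the test is explicit and the utility function can be taken to be concave. For lotteries, we show that continuity costs nothing when the data are finitely many strict comparisons and the imposed order has a multi-utility representation. QT prove this for finite families of utilities, which excludes first- and second-order stochastic dominance.

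One would like Theorem \ref{thm:main} to hold for every order pair on every convex subset of $\mathbb{R}^n$. Section \ref{sec:limits} shows that it does not: it fails for a Borel relation $P$ on a compact subset of $\mathbb{R}^4$, and for a single strict comparison on a planar set that is not locally compact.

Section \ref{sec:prelim} fixes notation, Section \ref{sec:main} presents the characterization and the algorithm, and Section \ref{sec:ind} treats imposed orders. Appendix 1 proves the general representation theorem behind the main result. Appendix 2 contains the remaining proofs.

\subsection{Related Literature}

The closest paper is QT, whose framework we adopt. Earlier extension theorems for convexity and its strengthenings are due to Scapparone (1999), Demuynck (2009), and Bossert and Sprumont (2009). Hu, Li, Quah and Tang (2021) study the related problem of recovering a preference from rankings of menus. QT's main theorem needs no topology, so ours does not formally contain it; we obtain a stronger conclusion on the domains where continuity is usually imposed.

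For arbitrarily many linear budgets, Reny (2015) obtains a quasi-concave rationalization and shows that continuity can fail. De Pascale and Pegon (2026) obtain an upper semicontinuous quasi-concave utility under a weaker notion of rationalization. For finitely many nonlinear budgets, Cherchye, Demuynck and De Rock (2014) characterize concave rationalizability by co-convex hulls; see QT for a correction concerning quasi-concavity.

Without convexity, the basic result is the theorem of Levin (1983): a closed preorder on a locally compact separable metric space is extended by a continuous utility function. Nishimura, Ok and Quah (2017) give continuous versions of the theorems of Afriat and Richter. The usual proof of Levin's theorem adds up countably many monotone functions. That step is unavailable here, since sums of quasi-concave functions need not be quasi-concave. We replace it by an approximation lemma and a Baire category argument. Our Lemma \ref{lem:ury} adapts the Urysohn lemmas of Nachbin (1965) and Minguzzi (2013) for ordered spaces and of Lawson (1969) for semilattices. The cancellation rule is a compact-set relative of the anti-exchange axiom of Edelman and Jamison (1985).

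\section{Preliminaries}\label{sec:prelim}

Let $X$ be a nonempty convex subset of a normed space, with the induced metric $d$. Except in Proposition \ref{prop:lc}, we assume that $X$ is \emph{locally compact}. It is then separable, because countably many dilates of a compact neighborhood cover it. Open and closed convex subsets of $\mathbb{R}^n$ qualify. So does the set $\Delta(L)$ of lotteries on a compact interval $L$, where the $L^1$ distance between distribution functions metrizes weak convergence. Spaces of acts and of distributions of posteriors over finitely many states qualify in the same way.

An \emph{order pair} $p=(R,P)$ consists of two binary relations on $X$, with $R$ reflexive. A preference $\succsim$ (a complete preorder) is a \emph{completion} of $p$ if $R\subseteq{\succsim}$ and $P\subseteq{\succ}$. It is \emph{convex} if its upper contour sets are convex, and \emph{continuous} if its upper and lower contour sets are closed. A function $u$ \emph{extends} $p$ if $xRy$ implies $u(x)\ge u(y)$ and $xPy$ implies $u(x)>u(y)$. Every continuous preference on a separable metric space has a continuous utility representation (Debreu, 1964). Hence $p$ has a continuous convex completion if and only if some continuous quasi-concave function extends it. The same holds for strict convexity and strict quasi-concavity.

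We write $I_X$ for the identity relation, $x^{\downarrow}_P=\{y:xPy\}$, and $x\,P\diamond R\,z$ if $xPyRz$ for some $y$. A \emph{menu} is a nonempty subset of $X$. The set $\K$ of compact menus carries the Hausdorff metric. We write $co(A)$ for the convex hull of $A$, $\cco(A)$ for its closure in $X$, and $A^\ep=\{x\in X:d(x,A)\le\ep\}$, with $d(x,\emptyset)=\infty$.

A relation is \emph{$\sigma$-compact} if it is a countable union of compact subsets of $X\times X$. This class is closed under countable unions. It contains all countable, closed and open relations, and the asymmetric part of every closed relation.

\section{Continuous Convex Completion}\label{sec:main}

\subsection{Main Result}

For a finite menu $A$, QT define $\Pi_R(A)$ as the smallest convex set that contains $A$, and contains $x$ whenever $xRy$ for one of its elements $y$. SP requires that $x^{\downarrow}_P\cap\Pi_R(A)=\emptyset$ for some $x\in A$. The following example shows the kind of inference that continuity adds.

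\medskip\noindent\textbf{Example 1.} Let $X=\Delta([0,1])$, let $\lambda$ be the uniform lottery, and let $\delta_\theta$ pay $\theta$ for sure. Suppose that $R=I_X$ and $\delta_\theta P\lambda$ for all $\theta>0$. The minimum of the support is a quasi-concave and upper semicontinuous function that extends $p$. The negative of the variance is a continuous function that extends $p$.

Suppose that a continuous quasi-concave $u$ extends $p$. For $0\le\ep\le\frac12$, let $\mu_\ep$ be uniform on $[0,\ep]\cup[\frac12,1]$ and let $B_\ep=\{\delta_\theta:\ep\le\theta\le1\}$. For $\ep>0$, we have $\lambda\in\cco(\{\mu_\ep\}\cup B_\ep)$, so $\lambda$ is at least as good as the worst element of $\{\mu_\ep\}\cup B_\ep$. Every element of $B_\ep$ is strictly better than $\lambda$, so we can cancel $B_\ep$ and conclude that $u(\lambda)\ge u(\mu_\ep)$. In the limit, $u(\lambda)\ge u(\mu_0)$. But $\mu_0\in\cco(B_{1/2})$, so $u(\mu_0)\ge\min_{B_{1/2}}u>u(\lambda)$, a contradiction. \qed

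\medskip
We now formalize these steps. Read $x\in\Pi(A)$ as ``$x$ is known to be at least as good as the worst element of $A$.''

\begin{definition}
A map $\Pi$ from $\K$ to subsets of $X$ is a \emph{hull operator} if
\begin{itemize}
\item[\rm(H1)] $A\subseteq\Pi(A)$, and $B\subseteq\Pi(A)$ implies $\Pi(B)\subseteq\Pi(A)$;
\item[\rm(H2)] its graph $\{(A,x):x\in\Pi(A)\}$ is closed in $\K\times X$.
\end{itemize}
It is \emph{admissible} for $p=(R,P)$ if, in addition,
\begin{itemize}
\item[\rm(H3)] $co(A)\subseteq\Pi(A)$, and $xRy$ implies $x\in\Pi(\{y\})$;
\item[\rm(H4)] if $x^{\downarrow}_P\cap\Pi(A\cup B)\ne\emptyset$ for every $x\in B$, then $B\subseteq\Pi(A)$.
\end{itemize}
Here $A$ and $B$ range over $\K$.
\end{definition}

Condition (H4) is the cancellation rule. Its hypothesis says that no element of $B$ can be worst in $A\cup B$. The worst element must then lie in $A$, so all of $B$ is at least as good as that element.

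The constant map $\Pi\equiv X$ is admissible, and each of (H1)--(H4) is preserved by pointwise intersections. Hence there is a smallest admissible operator, which we denote by $\Pi^*_p$. It records exactly what the four rules derive from the data, and $\Pi_R(A)\subseteq\Pi^*_p(A)$ for finite $A$.

\begin{definition}
An order pair $p$ satisfies the \emph{continuous separating property} (CSP) on a compact menu $A$ if $x^{\downarrow}_P\cap\Pi^*_p(A)=\emptyset$ for some $x\in A$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $p=(R,P)$ be an order pair with $P$ $\sigma$-compact. The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $p$ admits a continuous convex completion.
\item[\rm(ii)] $p$ satisfies CSP on every compact menu.
\item[\rm(iii)] $p$ satisfies CSP on every singleton menu.
\end{itemize}
When they hold, $y\in\Pi^*_p(A)$ if and only if $u(y)\ge\min_Au$ for every continuous quasi-concave $u$ that extends $p$.
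\end{theorem}

The substance of the theorem is that (ii) implies (i). We consider all continuous functions $u$ such that $u\ge\min_Au$ on $\Pi^*_p(A)$ for every $A$. They are quasi-concave and respect $R$, but they may tie alternatives that $P$ ranks strictly. Cancellation allows us to break all ties in a compact part of $P$ by an arbitrarily small perturbation. The Baire category theorem then breaks all ties at once.

\medskip\noindent\textbf{Remark 1.} Cancellation cannot be omitted, even if $P$ is also counted as weak information. In Example 1, let $\Pi(A)=X$ if $\lambda\in\cco(A)$, and $\Pi(A)=\cco(A)$ otherwise. This operator satisfies (H1)--(H3) with $R\cup P$ in place of $R$. Moreover, every compact menu $A$ contains an $x$ with $x^{\downarrow}_P\cap\Pi(A)=\emptyset$, since the closed convex hull of a compact set of positive sure payments excludes $\lambda$.

\medskip\noindent\textbf{Remark 2.} No simple formula for $\Pi^*_p$ should be expected in general. Let $X=[0,1]$ and let $F$ be a closed set containing $0$ and $1$. Put $P=\{(1,0)\}$, and $xRy$ if $x\ge y$ or $F\cap(x,y)=\emptyset$. A continuous $u$ that extends $p$ is nondecreasing and nonconstant, with range $u(F)$, so $F$ is uncountable. Conversely, if $F$ is uncountable, the distribution function of an atomless measure on $F$ extends $p$. By a theorem of Hurewicz, the uncountable closed sets form a non-Borel subset of $\K$ (Kechris, 1995, Theorem 27.5). Thus even this case has no Borel criterion.

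\medskip
Strict convexity needs one change. Let $\Pi^s_p$ be the smallest operator that satisfies (H1)--(H3) and
\begin{itemize}
\item[(H4$'$)] if every $x\in B$ either has $x^{\downarrow}_P\cap\Pi(A\cup B)\ne\emptyset$ or is the midpoint of two distinct points of $\Pi(A\cup B)$, then $B\subseteq\Pi(A)$.
\end{itemize}

\begin{theorem}\label{thm:strict}
An order pair $p=(R,P)$ with $P$ $\sigma$-compact admits a continuous strictly convex completion if and only if every compact menu $A$ contains an extreme point $x$ of $\Pi^s_p(A)$ with $x^{\downarrow}_P\cap\Pi^s_p(A)=\emptyset$.
\end{theorem}

\subsection{Algorithm for Finite Data}\label{sec:alg}

Let $H$ be the set of all $x$ such that $xPy$ for some $y$, or $xRy$ for some $y\ne x$. In this subsection $H$ is finite, while the sets $x^{\downarrow}_R$ and $x^{\downarrow}_P$ are arbitrary.

QT's algorithm repeatedly removes the candidates for the worst element of a menu $A$. Under continuity, the candidates interact. If the elements of $B\subseteq A$ are strictly better than the worst one, then so is a neighborhood of $co(B)$, and this can disqualify further candidates. For $B\subseteq A\subseteq H$, let
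\[
C_\ep(A,B)=\cco\big(A\cup co(B)^\ep\big).
\]
We say that $x\in A\setminus B$ is \emph{blocked} at $(A,B)$ if the closure of $x^{\downarrow}_R$ meets $co(B)$, or if $x^{\downarrow}_P$ meets $C_\ep(A,B)$ for every $\ep>0$.

\begin{definition}
An order pair satisfies \emph{robust SP} on a menu $A\subseteq H$ if there is a possibly empty $B\subsetneq A$ such that no element of $A\setminus B$ is blocked at $(A,B)$.
\end{definition}

\noindent\textbf{Algorithm I.} Set $A=H$.

START. If $A=\emptyset$, stop and output ``pass''. Otherwise set $B=\emptyset$ and, as long as some elements of $A\setminus B$ are blocked at $(A,B)$, add them to $B$. Then:

(a) if $B=A$, stop and output ``fail'';

(b) if $B\ne A$, replace $A$ by $B$ and go to START. \qed

\medskip
For each $A$, at most $|A|$ sets $B$ are examined. The algorithm therefore examines at most $|H|(|H|+1)/2$ pairs $(A,B)$.

\begin{theorem}\label{thm:alg}
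If $H$ is finite, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $p$ admits a continuous convex completion.
\item[\rm(ii)] $p$ satisfies robust SP on every menu contained in $H$.
\item[\rm(iii)] Algorithm I outputs ``pass''.
\end{itemize}
\end{theorem}

\section{Continuous Completion with Independent Orders}\label{sec:ind}

Suppose that the preference must also respect a preorder $\trianglerighteq$. We say that $\trianglerighteq$ has an \emph{affine multi-utility representation} if there is a nonempty family $\mathcal C$ of continuous affine functions on $X$ such that $x\trianglerighteq y$ exactly when $w(x)\ge w(y)$ for all $w\in\mathcal C$. Examples are $I_X$, stochastic dominance, state-wise dominance of acts, and the Blackwell order.

\begin{theorem}\label{thm:ind}
Let $X$ and $P$ be compact. Let $\trianglerighteq$ have an affine multi-utility representation, and let $\rhd$ be any subset of its asymmetric part. Then $(\trianglerighteq,P\cup\rhd)$ admits a continuous convex completion if and only if
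\begin{equation}\label{eq:ind}
\text{every compact menu $A$ contains an $x$ with }\ x^{\downarrow}_{P\diamond\trianglerighteq}\cap\cco(A)=\emptyset.
\end{equation}
\end{theorem}

Condition \eqref{eq:ind} is that of QT's Corollary 1, with compact menus in place of finite ones. For $\trianglerighteq\,=I_X$, the theorem is a continuous version of the result of Scapparone (1999). Example 1 shows that ``$P$ is compact'' cannot be weakened to ``$P$ is $\sigma$-compact'' here.

\section{Applications}\label{sec:app}

\subsection{Consumer Choices}

Let $X=\mathbb{R}^n_+$, and write $x>_ny$ if $x\ge y$ coordinatewise and $x\ne y$. A data set is a nonempty family $\OO=\{(x^t,Y^t)\}_{t\in T}$ with $x^t\in Y^t\subseteq X$, where $x^t$ is the bundle chosen from the budget set $Y^t$. Write $xR_\OO y$ if $x=y$, or if $x=x^t$ and $y\in Y^t$ for some $t$. A preference \emph{rationalizes} $\OO$ if it contains $R_\OO$. The strictly increasing rationalizations are the completions of $(R_\OO,>_n)$. Since $>_n$ is $\sigma$-compact, Theorem \ref{thm:main} applies with no assumption on the data.

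\begin{corollary}
A data set $\OO$ has a continuous, strictly increasing and convex rationalization if and only if $(R_\OO,>_n)$ satisfies CSP on every compact menu.
\end{corollary}

Theorem \ref{thm:strict} gives the analogous criterion for strict convexity.

Now suppose that the set $H=\{x^t\}_{t\in T}$ of chosen bundles is finite. Write $xP_\OO y$ if $x=x^t$ and $z>_ny$ for some $t$ and some $z\in Y^t$. Let $e_1,\dots,e_n$ be the unit vectors, $\mathbf 1$ their sum, and $z^+$ the coordinatewise positive part of $z$. For $B\subseteq A\subseteq H$, define
\begin{align*}
V(A,B)&=B\cup\{a+e_i:a\in A,\ i\le n\},\\
M_\ep(A,B)&=co\big(A\cup\{(z-\ep\mathbf 1)^+:z\in V(A,B)\}\big).
\end{align*}
In this subsection, call $x\in A\setminus B$ \emph{blocked} at $(A,B)$ if $x^{\downarrow}_{P_\OO}$ meets the polytope $M_\ep(A,B)$ for every $\ep>0$. Robust SP and Algorithm I are understood accordingly.

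\begin{theorem}\label{thm:cons}
If the set $H$ of chosen bundles is finite, the following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\OO$ has a continuous, strictly increasing and convex rationalization.
\item[\rm(ii)] Robust SP holds on every menu contained in $H$.
\item[\rm(iii)] Algorithm I outputs ``pass''.
\item[\rm(iv)] $\OO$ is rationalized by a continuous, strictly increasing and concave function.
\end{itemize}
\end{theorem}

For finitely many closed and downward comprehensive budget sets, the step from (i) to (iv) can also be obtained from the co-convex hulls of Cherchye, Demuynck and De Rock (2014). What Theorem \ref{thm:cons} adds is the test, and the removal of all assumptions on budget sets.

\medskip\noindent\textbf{Example 2.} In QT's Example 6, $x^1=(0,3)$ is chosen from a set containing $(2,2)$, and $x^2=(6,0)$ is chosen from $\{z:z_1+z_2\le6\}$. These data pass their test. Let $A=\{x^1,x^2\}$. Since $x^2P_\OO x^1$, the bundle $x^2$ is blocked at $(A,\emptyset)$. For small $\ep$, the set $M_\ep(A,\{x^2\})$ contains $\frac23x^1+\frac13(6-\ep,0)=(2-\frac\ep3,2)$, which belongs to $(x^1)^{\downarrow}_{P_\OO}$. So $x^1$ is blocked next, and Algorithm I outputs ``fail''. \qed

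\subsection{Risk, Uncertainty and Information}

If $P$ is finite, a menu that violates \eqref{eq:ind} must be finite. Any convex completion rules out such a menu, because its worst element satisfies \eqref{eq:ind}. This gives the following consequence of Theorem \ref{thm:ind}.

\begin{corollary}
Under the assumptions of Theorem \ref{thm:ind}, let $P$ be finite. If $(\trianglerighteq,P\cup\rhd)$ admits a convex completion, then it admits a continuous convex completion.
\end{corollary}

On $\Delta(L)$, this removes the assumption that $\mathcal C$ is finite from the continuity statement in QT's Theorem 5. In particular, it covers first- and second-order stochastic dominance. For acts and for information structures, Theorem \ref{thm:ind} tests continuous convex rationalizability on compact, rather than finite, sets of strict comparisons.

\section{The Role of the Assumptions}\label{sec:limits}

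The strict part of a continuous preference is open, and hence $\sigma$-compact. So Theorem \ref{thm:main} yields a characterization for arbitrary $P$.

\begin{corollary}\label{cor:all}
An order pair $(R,P)$ admits a continuous convex completion if and only if, for some open $P'\supseteq P$, the pair $(R,P')$ satisfies CSP on every compact menu.
\end{corollary}

One cannot simply test $P$ itself. Let $\Can$ be the ternary Cantor set, and call $F\subseteq\Can^2$ \emph{full} if its projection on the first factor is $\Can$.

\begin{proposition}\label{prop:sigma}
There are a compact convex $X\subseteq\mathbb{R}^4$, a reflexive relation $R$, and relations $P_E$ indexed by the sets $E\subseteq\Can^2$, with the following properties.
\begin{itemize}
\item[\rm(i)] $(R,P_E)$ admits a continuous convex completion if and only if some full compact set is disjoint from $E$.
\item[\rm(ii)] For some $E$, the relation $P_E$ is Borel and $(R,P_E)$ satisfies CSP on every compact menu but has no continuous convex completion. Yet $(R,P')$ has one for every $\sigma$-compact $P'\subseteq P_E$.
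\end{itemize}
\end{proposition}

By (ii), no test that inspects only $\sigma$-compact parts of $P$ can work in general. By (i), any criterion for unrestricted $P$ must decide whether an arbitrary subset of $\Can^2$ contains a full compact set. We have no criterion for that case other than Corollary \ref{cor:all}. The difficulty is caused by convexity: in Levin's theorem, the strict part of the closed preorder is automatically $\sigma$-compact.

Local compactness is also needed.

\begin{proposition}\label{prop:lc}
There are a convex set $X\subseteq\mathbb{R}^2$ and an order pair $(R,P)$ with $|P|=1$ that satisfies CSP on every compact menu but has no continuous completion.
\end{proposition}

\section*{Appendix 1: A Representation Theorem for Hull Operators}

This appendix uses no linear structure. Let $X$ be a nonempty locally compact separable metric space, and let $\Pi$ be a hull operator on it. Put $\Pi(\emptyset)=\emptyset$. By (H1) and (H2), $\Pi$ is monotone and has closed values.

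Let $\UU$ be the set of continuous functions $u:X\to\mathbb{R}$ such that $u(x)\ge\min_Au$ whenever $x\in\Pi(A)$. It contains the constants. It is closed under finite minima and under composition with continuous nondecreasing functions. It is also closed in the topology of uniform convergence on compact sets, and is therefore completely metrizable in that topology.

A function $u$ is \emph{strict on} $\Ss\subseteq X\times\K$ if $u(x)>\min_Fu$ for all $(x,F)\in\Ss$. Consider the following condition on a compact, possibly empty, set $A$.
\begin{itemize}
\item[(C$_A$)] If $B\in\K$ and for each $x\in B$ there is $(x,F)\in\Ss$ with $F\subseteq\Pi(A\cup B)$, then $B\subseteq\Pi(A)$.
\end{itemize}
Thus (C$_\emptyset$) says that no $B\in\K$ satisfies the hypothesis.

\begin{theoremA}
\emph{(a)} Suppose that $\Ss$ is $\sigma$-compact and \emph{(C$_A$)} holds for every compact $A$. Then the functions in $\UU$ that are strict on $\Ss$ form a dense $G_\delta$ subset of $\UU$. If $A\in\K$ and $y\notin\Pi(A)$, one of them satisfies $u(y)<\min_Au$.

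\emph{(b)} Suppose that $\Ss$ is compact and \emph{(C$_\emptyset$)} holds. Then the functions in $\UU$ that are strict on $\Ss$ form a nonempty open subset of $\UU$.
\end{theoremA}

\begin{lemma}\label{lem:thick}
If $A$ and $B$ are compact and $\Pi(A)\cap B=\emptyset$, then for all small $\ep>0$ the set $A^\ep$ is compact and $\Pi(A^\ep)\cap B=\emptyset$.
\end{lemma}

\begin{proof}
We may assume $A\ne\emptyset$. By local compactness, $A^\ep$ is compact for small $\ep$, and $A^\ep\to A$ as $\ep\to0$. If $b_k\in\Pi(A^{\ep_k})\cap B$ with $\ep_k\to0$, then a cluster point of $(b_k)$ lies in $\Pi(A)\cap B$ by (H2).
\end{proof}

\begin{lemma}\label{lem:ury}
If $A$ and $B$ are compact and $\Pi(A)\cap B=\emptyset$, then some $f\in\UU$ with values in $[0,1]$ equals $1$ on $A$ and $0$ on $B$.
\end{lemma}

\begin{proof}
The indices $q,r,s$ range over the rationals in $(0,1)$. A \emph{state} is a family $(A_r,B_r)_r$ of pairs of compact sets that takes only finitely many values, with $A_r$ decreasing in $r$, $B_r$ increasing in $r$, and $\Pi(A_r)\cap B_r=\emptyset$ for all $r$.

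Given a state, a compact set $K$, and $r<s$, we can enlarge the sets to obtain a state with $K\subseteq A_r\cup B_s$. To see this, let $E=\Pi(A_s)\cap K$. For $q\le r$ we have $A_q\cup E\subseteq\Pi(A_q)$, so $\Pi(A_q\cup E)$ misses $B_q$. The state has finitely many values, so Lemma \ref{lem:thick} gives one $\ep>0$ such that $E^\ep$ is compact and $\Pi(A_q\cup E^\ep)$ misses $B_q$ for all $q\le r$. Add $E^\ep$ to $A_q$ for all $q\le r$. Add $\{x\in K:d(x,E)\ge\ep\}$ to $B_q$ for all $q\ge s$; this set misses $\Pi(A_s)$, which contains $\Pi(A_q)$. No index has both of its sets changed, so the result is a state.

Choose compact sets $K_1,K_2,\dots$ such that every compact set lies in one of them. Start from the constant state $(A,B)$ and treat the countably many triples $(K_m,r,s)$ in turn. Then
\begin{equation}\label{eq:cover}
\text{for every compact $K$ and all $r<s$,}\quad K\subseteq A_r\cup B_s\ \text{ at all late stages.}
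\end{equation}
Let $\hat A_r$ and $\hat B_r$ be the unions of $A_r$ and $B_r$ over all stages. These two sets are disjoint. Define $f(x)=\sup\{r:x\in\hat A_r\}$, with $\sup\emptyset=0$. Then $f\ge r$ on $\hat A_r$ and $f\le r$ on $\hat B_r$. In particular, $f=1$ on $A$ and $f=0$ on $B$.

For continuity, fix $x$, a compact neighborhood $K$ of $x$, rationals $r<s$, and a stage as in \eqref{eq:cover}. If $f(x)<r$, then $K\setminus A_r$ is a neighborhood of $x$ on which $f\le s$. If $f(x)>s$, then $K\setminus B_s$ is a neighborhood of $x$ on which $f\ge r$. So $f$ is continuous.

Finally, let $x\in\Pi(F)$ and $q<r<s<\min_Ff$. The set $F$ misses $\hat B_s$, so at late stages $F\subseteq A_r$ by \eqref{eq:cover}. Hence $x\in\Pi(A_r)$ and $x\notin B_r$. By \eqref{eq:cover} again, $x\in A_q$ at late stages, so $f(x)\ge q$. Thus $f(x)\ge\min_Ff$, and $f\in\UU$.
\end{proof}

\begin{lemma}\label{lem:dense}
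Suppose that \emph{(C$_A$)} holds for every compact $A$. Let $u\in\UU$ and $\eta>0$, and let $K\subseteq X$ and $Q\subseteq\Ss$ be compact. Then some $v\in\UU$ is strict on $Q$ and satisfies $|v-u|<2\eta$ on $K$. If $u\equiv0$, only \emph{(C$_\emptyset$)} is needed.
\end{lemma}

\begin{proof}
Enlarge $K$ so that $x\in K$ for all $(x,F)\in Q$. For integers $j$, let $D_j=\{z\in K:u(z)\ge j\eta\}$, and let
\[
\mathcal V=\{v\in\UU: v\le u\text{ on }K,\text{ and } v>(j-1)\eta\text{ on }D_j\text{ for all }j\}.
\]
Then $u\in\mathcal V$, and every $v\in\mathcal V$ satisfies $|v-u|<2\eta$ on $K$. Call a compact subset of $Q$ \emph{good} if some $v\in\mathcal V$ is strict on it, and \emph{bad} otherwise. The empty set is good. Suppose that $Q$ is bad.

The map $(x,F)\mapsto v(x)-\min_Fv$ is continuous, so a function that is strict on a set is strict on an open superset of it. If the intersection of a chain of compact sets lies in an open set, then so does some member of the chain. Hence the intersection of a chain of bad sets is bad. By Zorn's lemma, there is a minimal bad set $Q'$.

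Let $B=\{x:(x,F)\in Q'\text{ for some }F\}$, a compact menu. Let $j$ be the largest integer with $B\subseteq D_j$, and put $A=D_{j+1}$. (If $u\equiv0$, then $j=0$ and $A=\emptyset$.) Since $u\ge(j+1)\eta$ on $\Pi(A)$, we have $B\not\subseteq\Pi(A)$. By (C$_A$), the compact set
\[
Q_1=\{(x,F)\in Q':F\subseteq\Pi(A\cup B)\}
\]
is a proper subset of $Q'$. By minimality, some $v_1\in\mathcal V$ is strict on $Q_1$. The set
\[
Q_2=\{(x,F)\in Q':v_1(x)\le\min\nolimits_Fv_1\}
\]
is compact and disjoint from $Q_1$.

For each $(x,F)\in Q_2$, the set $F$ has a point outside $\Pi(A\cup B)$. Lemma \ref{lem:ury} gives a function in $\UU$ that equals $1$ on $A\cup B$ and $0$ at this point. By compactness of $Q_2$, the minimum $g$ of finitely many such functions satisfies $\min_Fg<\frac12$ for all $(x,F)\in Q_2$. (Take $g\equiv1$ if $Q_2$ is empty.) Let $f=\max\{2g-1,0\}$. Then $f\in\UU$, $f\ge0$, $f=1$ on $A\cup B$, and $\min_Ff=0$ for all $(x,F)\in Q_2$.

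Since $B\subseteq D_j$, we can choose $c$ with $(j-1)\eta<c<\min_Bv_1$. Choose $M>0$ with $c+M\ge\max_Kv_1$, and put
\[
v=\min\{v_1,\ c+Mf\}\in\UU.
\]
Then $v=v_1$ on $A\cup B$. For $i>j$ we have $D_i\subseteq A$, and for $i\le j$ we have $c+Mf>(i-1)\eta$. Hence $v\in\mathcal V$. If $(x,F)\in Q_2$, then $\min_Fv\le c<v_1(x)=v(x)$. If $(x,F)\in Q'\setminus Q_2$, then $\min_Fv\le\min_Fv_1<v_1(x)=v(x)$. So $Q'$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $Q\subseteq\Ss$ be compact. The union of the sets $\{x\}\cup F$ over $(x,F)\in Q$ is compact, and a function that is strict on $Q$ is so by a positive margin. Hence the functions that are strict on $Q$ form an open subset of $\UU$. Part (b) now follows from Lemma \ref{lem:dense} with $u\equiv0$.

In part (a), this open set is dense by Lemma \ref{lem:dense}. Write $\Ss$ as a countable union of compact sets and apply the Baire category theorem. If $y\notin\Pi(A)$, the open set $\{u\in\UU:u(y)<\min_Au\}$ is nonempty by Lemma \ref{lem:ury}, so it meets the dense set just obtained.
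\end{proof}

\section*{Appendix 2: Omitted Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let a continuous quasi-concave $u$ extend $p$, and put $\Pi_u(A)=\{x:u(x)\ge\min_Au\}$. This operator satisfies (H1)--(H3). If $x$ minimizes $u$ on a compact menu $A$, then $x^{\downarrow}_P$ misses $\Pi_u(A)$. If $B\not\subseteq\Pi_u(A)$, then the minimum of $u$ on $A\cup B$ is attained in $B$, so the hypothesis of (H4) fails. Thus $\Pi_u$ is admissible, and $\Pi^*_p(A)\subseteq\Pi_u(A)$. This proves that (i) implies (ii), and the ``only if'' part of the last assertion.

Clearly (ii) implies (iii). Conversely, suppose that CSP fails on $B$, and pick $x\in B$. By (H4) with $A=\{x\}$, we have $B\subseteq\Pi^*_p(\{x\})$, and so $\Pi^*_p(B)\subseteq\Pi^*_p(\{x\})$. Since $x^{\downarrow}_P$ meets $\Pi^*_p(B)$, CSP fails on $\{x\}$.

Assume (ii). Apply Theorem A(a) to $\Pi^*_p$ and $\Ss=\{(x,\{y\}):xPy\}$. Condition (C$_A$) is (H4) when $A\ne\emptyset$, and it is (ii) when $A=\emptyset$. By (H3), every function in $\UU$ is quasi-concave and respects $R$. Those that are strict on $\Ss$ therefore extend $p$. This gives (i) and the ``if'' part of the last assertion.
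\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
By (H1) and (H3), each set $\Pi^s_p(A)$ is convex. Its extreme points are thus the points that are not midpoints of two distinct elements.

Let a continuous strictly quasi-concave $u$ extend $p$. A minimizer of $u$ on $A$ is an extreme point of $\Pi_u(A)$. As in the previous proof, $\Pi_u$ satisfies (H1)--(H3) and (H4$'$), and necessity follows.

For sufficiency, apply Theorem A(a) to $\Pi^s_p$ and the $\sigma$-compact set
\[
\Ss=\{(x,\{y\}):xPy\}\cup\{(\tfrac12y+\tfrac12z,\{y,z\}):y\ne z\}.
\]
Condition (C$_A$) is (H4$'$) when $A\ne\emptyset$, and it is the assumed condition when $A=\emptyset$. We obtain a continuous quasi-concave $u$ that extends $p$ and satisfies $u(\frac12y+\frac12z)>\min\{u(y),u(z)\}$ for $y\ne z$. Every interior point of a segment is the midpoint of two distinct points of that segment, so $u$ is strictly quasi-concave.
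\end{proof}

The next lemma is a version of the construction of Afriat (1967) and Varian (1982).

\begin{lemma}\label{lem:glue}
Let $A_0\supsetneq A_1\supsetneq\dots\supsetneq A_m=\emptyset$ be finite sets, $m\ge1$, such that $x^{\downarrow}_R=\{x\}$ and $x^{\downarrow}_P=\emptyset$ for $x\notin A_0$. For each $k<m$, let $f_k:X\to\mathbb{R}$ satisfy
\begin{itemize}
\item[\rm(a)] $f_k\ge0$ on $A_k$ and $f_k>0$ on $A_{k+1}$;
\item[\rm(b)] $f_k\le0$ on $x^{\downarrow}_R$ and $f_k<0$ on $x^{\downarrow}_P$, for each $x\in A_k\setminus A_{k+1}$.
\end{itemize}
Then $u=\min_k(c_k+M_kf_k)$ extends $(R,P)$ for some $c_k\in\mathbb{R}$ and $M_k>0$.
\end{lemma}

\begin{proof}
Choose the constants in decreasing order of $k$. First take $c_k\le c_l+M_lf_l(x)$ for all $l>k$ and $x\in A_0$. Then take $M_k$ so large that $c_k+M_kf_k(x)\ge c_l$ for all $l>k$ and $x\in A_{k+1}$. For $x\in A_k\setminus A_{k+1}$, every term in the minimum is at least $c_k$, so $u(x)\ge c_k$. By (b), $u\le c_k$ on $x^{\downarrow}_R$ and $u<c_k$ on $x^{\downarrow}_P$.
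\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
(i) $\Rightarrow$ (ii). Let a continuous quasi-concave $u$ extend $p$. Given $A$, put $\alpha=\min_Au$ and $B=\{a\in A:u(a)>\alpha\}$. Then $u>\alpha$ on the compact set $co(B)$, and hence on $co(B)^\ep$ for small $\ep$. So $u\ge\alpha$ on $C_\ep(A,B)$. For $x\in A\setminus B$, we have $u\le\alpha$ on the closure of $x^{\downarrow}_R$ and $u<\alpha$ on $x^{\downarrow}_P$. Thus $x$ is not blocked.

(ii) $\Rightarrow$ (iii). Let $B^*$ witness robust SP on $A$, and let $B\subseteq B^*$. An element of $A\setminus B^*$ that is blocked at $(A,B)$ would be blocked at $(A,B^*)$. So the sets $B$ built by the algorithm stay inside $B^*$, and case (a) never occurs.

(iii) $\Rightarrow$ (i). If $H=\emptyset$, take a constant function. Otherwise the algorithm produces $H=A_0\supsetneq\dots\supsetneq A_m=\emptyset$ such that no element of $A_k\setminus A_{k+1}$ is blocked at $(A_k,A_{k+1})$. Fix $k$. Choose $\ep>0$ so that, for each $x\in A_k\setminus A_{k+1}$, the set $x^{\downarrow}_P$ misses $C=C_\ep(A_k,A_{k+1})$ and the set $x^{\downarrow}_R$ misses $co(A_{k+1})^\ep$. Put
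\[
f_k(z)=\max\{\ep-d(z,co(A_{k+1})),\,0\}-d(z,C).
\]
The first term vanishes outside $C$, and the second vanishes on $C$. Each upper contour set of $f_k$ is therefore a sublevel set of the distance to a convex set. So $f_k$ is continuous and quasi-concave. It satisfies (a) and (b) of Lemma \ref{lem:glue}, and the resulting $u$ is continuous and quasi-concave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
For necessity, let $x$ minimize on $A$ a continuous quasi-concave $u$ that extends the pair. If $xPy\trianglerighteq z\in\cco(A)$, then $u(x)>u(y)\ge u(z)\ge u(x)$, which is impossible.

For sufficiency, let $\Pi(A)=\{x:x\trianglerighteq y\text{ for some }y\in\cco(A)\}$. The preorder $\trianglerighteq$ is a closed convex subset of $X\times X$, the set $X$ is compact, and $A\mapsto\cco(A)$ is continuous. Hence $\Pi$ has a closed graph, and its values are closed, convex and upward closed under $\trianglerighteq$. It follows that $\Pi$ satisfies (H1)--(H3) with $R={\trianglerighteq}$. Condition \eqref{eq:ind} is (C$_\emptyset$) for the compact set $\{(x,\{y\}):xPy\}$. By Theorem A(b), the functions in $\UU$ that extend $(\trianglerighteq,P)$ form a nonempty open set.

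Let $\rhd^*$ be the asymmetric part of $\trianglerighteq$. It remains to verify (C$_A$) for all $A$ and the $\sigma$-compact set $\{(x,\{y\}):x\rhd^*y\}$. The open set above then meets the dense set given by Theorem A(a).

As in QT's proof of their Theorem 5, rescale the members of $\mathcal C$ to have sup norm at most $1$, choose a dense sequence $(w_j)_{j\ge1}$ among them, and let $w_0=\sum_{j\ge1}2^{-j}w_j$. This function is continuous, affine, and extends $(\trianglerighteq,\rhd^*)$.

Let $b\in B\setminus\Pi(A)$. Suppose first that $A\ne\emptyset$. For each $y\in\cco(A)$, some $v\in\mathcal C$ has $v(y)>v(b)$. By compactness, finitely many functions $v_1,\dots,v_k$ suffice. The compact convex set $\{(v_i(y)-v_i(b))_{i\le k}:y\in\cco(A)\}$ misses $-\mathbb{R}^k_+$. By strict separation, some nonnegative combination of the $v_i$ is smaller at $b$ than its minimum on $A$. Adding a small positive multiple of $w_0$ gives a continuous affine $w$ that extends $(\trianglerighteq,\rhd^*)$ and has $w(b)<\min_Aw$. If $A=\emptyset$, take $w=w_0$.

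In either case, the minimum of $w$ on $A\cup B$ is attained at some $x\in B$, and $w\ge w(x)$ on $\Pi(A\cup B)$. So no $y\in\Pi(A\cup B)$ satisfies $x\rhd^*y$. This proves (C$_A$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Clearly (iv) implies (i), and (ii) implies (iii) as in Theorem \ref{thm:alg}.

(i) $\Rightarrow$ (ii). Let $u$ be a continuous utility function for the rationalization. Put $\alpha=\min_Au$ and $B=\{a\in A:u(a)>\alpha\}$. Then $u>\alpha$ on the finite set $V(A,B)$, so $u\ge\alpha$ on $M_\ep(A,B)$ for small $\ep$. For $x\in A\setminus B$, we have $u<\alpha$ on $x^{\downarrow}_{P_\OO}$.

(iii) $\Rightarrow$ (iv). Let $(A,B)=(A_k,A_{k+1})$ be consecutive sets produced by the algorithm. By Lemma \ref{lem:glue} for the pair $(R_\OO,\emptyset)$, it suffices to find a continuous, strictly increasing and concave $f_k$ satisfying (a) and (b).

The sets $x^{\downarrow}_{P_\OO}$ are downward closed in $X$, and the polyhedron $C=M_\ep(A,B)+\mathbb{R}^n_+$ shrinks as $\ep$ decreases. So we can fix $\ep>0$ such that $C$ misses $x^{\downarrow}_{P_\OO}$ for all $x\in A\setminus B$.

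If $0\in C$, then $C=X$ and these sets are empty. Each $x\in A\setminus B$ is then chosen only from the budget set $\{0\}$. So $A\setminus B=\{0\}$, and $f_k(z)=\sum_iz_i$ works.

Otherwise, write $C=\{z\in X:\ell_j(z)\ge0\text{ for all }j\}$ for a finite nonempty family of affine functions, each negative somewhere on $X$. Since $C$ is nonempty and upward closed, each $\ell_j$ has nonnegative slopes, and hence $\ell_j(0)<0$. If $z\in V(A,B)$, then $(1-\eta)z\in C$ for small $\eta>0$, which gives $\ell_j(z)>0$ for all $j$. If $x\in A\setminus B$ and $xR_\OO y$, then $\min_j\ell_j(y)\le0$. Indeed, otherwise $y\ne0$ and $(1-\eta)y\in C\cap x^{\downarrow}_{P_\OO}$ for small $\eta>0$.

If $\ell_j(a)=0$ for some $a\in A$, then $\ell_j(a+e_i)>0$ for all $i$, so $\ell_j$ is strictly increasing; put $g_j=\ell_j$. Otherwise put $g_j(z)=\ell_j(z)-\eta\sum_i\exp(-z_i)$, with $\eta>0$ so small that $g_j>0$ on $A$. Then $f_k=\min_jg_j$ has the required properties.
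\end{proof}

The proof of Proposition \ref{prop:sigma} uses an extension lemma. Let $m(\tau)=(\tau,\tau^2,\tau^3,\tau^4)$ and $X=co(m([0,1]))$.

\begin{lemma}\label{lem:moment}
For every continuous $\phi:[0,1]\to[0,1]$, there is a continuous quasi-concave $u$ on $X$ with $u(\frac12m(\sigma)+\frac12m(\tau))=\min\{\phi(\sigma),\phi(\tau)\}$ for all $\sigma,\tau\in[0,1]$.
\end{lemma}

\begin{proof}
For $\mu\in\Delta([0,1])$, let $U(\mu)$ be the largest $r\in[0,1]$ such that $\mu(\phi<r)\le(2-r)/5$. This is a quantile with a variable level, as in Frittelli, Maggis and Peri (2014). For $r\in[0,1]$, the set $\{U\ge r\}=\{\mu:\mu(\phi<r)\le(2-r)/5\}$ is closed and convex. For $r\in[0,1)$, the set $\{U\le r\}=\{\mu:\mu(\phi\le r)\ge(2-r)/5\}$ is closed. So $U$ is continuous and quasi-concave. Also, $U(\frac12\delta_\sigma+\frac12\delta_\tau)=\min\{\phi(\sigma),\phi(\tau)\}$.

Let $\Gamma(x)=\{\mu:\int m\,d\mu=x\}$ and $u(x)=\max_{\Gamma(x)}U$. The correspondence $\Gamma$ has nonempty values and a compact convex graph. Hence $u$ is quasi-concave and $\Gamma$ is upper hemicontinuous.

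If $x$ is interior to $X$, nearby points can be written as $(1-\eta)x+\eta z$ with $z\in X$ and $\eta$ small, so $\Gamma$ is lower hemicontinuous at $x$. If $x$ is on the boundary, a supporting hyperplane gives a nonzero polynomial of degree at most four that is nonnegative on $[0,1]$ and has zero integral under every $\mu\in\Gamma(x)$. These measures live on its at most four zeros, whose images under $m$ are affinely independent. So $\Gamma(x)$ is a singleton, and $\Gamma$ is again continuous at $x$. By the maximum theorem, $u$ is continuous.

Finally, integrating $\xi\mapsto(\xi-\sigma)^2(\xi-\tau)^2$ shows that $\frac12\delta_\sigma+\frac12\delta_\tau$ is the only element of $\Gamma(\frac12m(\sigma)+\frac12m(\tau))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sigma}]
Index the closed intervals $I_s$ in the construction of $\Can$ by finite binary strings $s$, and let $a_s$ be the midpoint of $I_s$. Thus $a_\emptyset=\frac12$. The space $Z=\Can\times(\Can\cup\{a_s\}_s)$ is compact, metrizable and totally disconnected, so there is an embedding $h:Z\to[0,1]$. Put $e=m\circ h$. Let $R$ consist of $I_X$ and the comparisons
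\[
e(t,a_s)\ R\ \tfrac12e(t,a_{s0})+\tfrac12e(t,a_{s1})\qquad(t\in\Can,\ s\text{ a string}),
\]
and let $P_E=\{(e(t,\theta),e(t,\frac12)):(t,\theta)\in E\}$.

(i) Let a continuous quasi-concave $u$ extend $(R,P_E)$. The set
\[
F=\{(t,\theta)\in\Can^2:u(e(t,\theta))\le u(e(t,\tfrac12))\}
\]
is compact and misses $E$. For each $t$ and $s$, one of $e(t,a_{s0})$ and $e(t,a_{s1})$ is no better than $e(t,a_s)$. Following such choices from the empty string, and passing to the limit, gives $\theta\in\Can$ with $(t,\theta)\in F$. So $F$ is full.

Conversely, let $F$ be a full compact set that misses $E$. On $\Can^2$, let $\psi$ be half the distance to $F$. Extend $\psi$ to $Z$ by $\psi(t,a_s)=\min\{\psi(t,\theta):\theta\in\Can\cap I_s\}$. This function is continuous, since each $a_s$ is isolated and the lengths of the $I_s$ tend to zero. Moreover, $\psi(t,a_s)=\min\{\psi(t,a_{s0}),\psi(t,a_{s1})\}$, $\psi(t,\frac12)=0$, and $\psi>0$ on $E$. By the Tietze theorem, $\psi=\phi\circ h$ for some continuous $\phi:[0,1]\to[0,1]$. The function given by Lemma \ref{lem:moment} extends $(R,P_E)$.

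(ii) Let $E$ consist of the pairs $(t,\theta)\in\Can^2$ whose coordinates are both rational or both irrational. Then $P_E$ is Borel. Both the rationals and the irrationals are dense in $\Can$.

Suppose that a full compact set $F$ misses $E$. Every irrational $t\in\Can$ lies in one of the closed sets $\{t:(t,q)\in F\}$ with $q$ rational. These sets contain no rational point, so they are nowhere dense. Then $\Can$ is meager in itself, which is impossible. By (i), $(R,P_E)$ has no continuous convex completion.

A $\sigma$-compact subrelation of $P_E$ has the form $P_{E'}$, where $E'=\bigcup_kE_k$ and each $E_k\subseteq E$ is compact. Every vertical section of $E_k$ is nowhere dense in $\Can$. In the complete space of continuous maps $g:\Can\to\Can$, the maps whose graph misses $E_k$ form an open set. This set is dense: near each $t$, replace $g$ by a constant $\theta$ close to $g(t)$ with $(t,\theta)\notin E_k$, and patch along a finite clopen partition. By the Baire category theorem, the graph of some $g$ misses $E'$. By (i), $(R,P_{E'})$ has a continuous convex completion.

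It remains to verify CSP. As $P'$ ranges over the $\sigma$-compact subrelations of $P_E$, the graphs of the operators $\Pi^*_{(R,P')}$ are closed and increase with $P'$. Fix a countable base of $\K\times X$. For each basic set that is met by one of these graphs, choose a corresponding $P'$, and let $P''$ be the union of the chosen relations. The graph of $\Pi=\Pi^*_{(R,P'')}$ then contains all the others. Hence $\Pi=\Pi^*_{(R,P'\cup P'')}$ for every such $P'$. So $\Pi$ is admissible for $(R,P')$ and, by Theorem \ref{thm:main}, every compact menu $B$ contains an $x$ with $x^{\downarrow}_{P'}\cap\Pi(B)=\emptyset$.

A compact menu $B$ that satisfies the hypothesis of (H4) for $P_E$, or on which separation fails, must equal $e(E_0)$ for a compact $E_0\subseteq E$. On such a menu, $P_E$ and $P_{E_0}$ have the same lower contour sets. Hence $\Pi$ is admissible for $(R,P_E)$ and has the separating property on every compact menu. The smallest admissible operator inherits this property.
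\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lc}]
On the unit circle, choose distinct points $a,b,c,w_k,z_k,w_{ki},z_{ki}$ for $k,i\ge1$, such that $|w_{ki}-a|\le1/k$, $|z_{ki}-c|\le1/k$, and $w_{ki}\to w_k$, $z_{ki}\to z_k$ as $i\to\infty$. Let $X$ be the closed unit disc with $c$ and all the $w_k$ removed. This set is convex. Let $P=\{(a,b)\}$, and let $R$ consist of $I_X$ and the comparisons $z_{ki}Rw_{ki}$ and $bRz_k$.

A continuous $u$ that respects $R$ satisfies $u(b)\ge u(z_k)\ge\inf_iu(w_{ki})$ for all $k$. Letting $k\to\infty$ gives $u(b)\ge u(a)$. So there is no continuous completion.

For a compact menu $A$, form a subset $A^+$ of the disc by adding to $A$:
\begin{itemize}
\item the point $z_{ki}$, whenever $w_{ki}\in A$;
\item the point $b$, if $A$ contains some $z_k$;
\item the points $a$ and $c$, if $A$ contains $a$, $b$ or some $z_k$.
\end{itemize}
Put $\Pi(A)=X\cap co(A^+)$. Condition (H3) is clear. A point of the circle lies in $co(A^+)$ only if it lies in $A^+$. Hence $B\subseteq\Pi(A)$ implies $B^+\subseteq co(A^+)$, which gives (H1).

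For (H2), let $A_n\to A$. Then $A\cup\bigcup_nA_n$ is a compact subset of $X$. It therefore contains only finitely many $z_k$ and, for each $k$, only finitely many $w_{ki}$. Let $x_n\in A_n^+$ converge to a point $x$ of the disc. After passing to a subsequence, one of three cases holds. Either $x_n\in A_n$; or $x_n$ is a fixed point added because of a fixed element of $A_n$; or $x_n=z_{k_ni_n}$ with $w_{k_ni_n}\in A_n$ and $k_n\to\infty$. In the last case $a\in A$ and $x=c$. In every case $x\in A^+$, and (H2) follows from Carath\'eodory's theorem.

The hypothesis of (H4) forces $B=\{a\}$ and $b\in(A\cup\{a\})^+$. Then $A$ contains $b$ or some $z_k$, so $a\in\Pi(A)$. Thus $\Pi$ is admissible. The only menu on which CSP could fail is $\{a\}$, and $b\notin\Pi(\{a\})$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Afriat, S. N. (1967). The construction of utility functions from expenditure data. \emph{International Economic Review} 8, 67--77.

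Bossert, W., and Y. Sprumont (2009). Non-deteriorating choice. \emph{Economica} 76, 337--363.

Cherchye, L., T. Demuynck, and B. De Rock (2014). Revealed preference analysis for convex rationalizations on nonlinear budget sets. \emph{Journal of Economic Theory} 152, 224--236.

Debreu, G. (1964). Continuity properties of Paretian utility. \emph{International Economic Review} 5, 285--293.

Demuynck, T. (2009). A general extension result with applications to convexity, homotheticity and monotonicity. \emph{Mathematical Social Sciences} 57, 96--109.

De Pascale, L., and P. Pegon (2026). The quasi-convex Rockafellar theorem. arXiv:2610.20542.

Edelman, P. H., and R. E. Jamison (1985). The theory of convex geometries. \emph{Geometriae Dedicata} 19, 247--270.

Frittelli, M., M. Maggis, and I. Peri (2014). Risk measures on $\mathcal P(\mathbb R)$ and value at risk with probability/loss function. \emph{Mathematical Finance} 24, 442--463.

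Hu, G., J. Li, J. K.-H. Quah, and R. Tang (2021). A theory of revealed indirect preference. Working paper, Singapore Management University.

Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

Lawson, J. D. (1969). Topological semilattices with small semilattices. \emph{Journal of the London Mathematical Society} (2) 1, 719--724.

Levin, V. L. (1983). Continuous utility theorem for closed preorders on a metrizable $\sigma$-compact space. \emph{Doklady Akademii Nauk SSSR} 273, 800--804.

Minguzzi, E. (2013). Normally preordered spaces and utilities. \emph{Order} 30, 137--150.

Nachbin, L. (1965). \emph{Topology and Order}. Van Nostrand.

Nishimura, H., E. A. Ok, and J. K.-H. Quah (2017). A comprehensive approach to revealed preference theory. \emph{American Economic Review} 107, 1239--1263.

Quah, J. K.-H., and R. Tang (2026). Revealed convex preference. arXiv:2610.34771.

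Reny, P. J. (2015). A characterization of rationalizable consumer behavior. \emph{Econometrica} 83, 175--192.

Scapparone, P. (1999). Existence of a convex extension of a preference relation. \emph{Decisions in Economics and Finance} 22, 5--11.

Varian, H. R. (1982). The nonparametric approach to demand analysis. \emph{Econometrica} 50, 945--973.

\endgroup
\end{document}
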